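\documentclass[10pt,twoside,twocolumn,letterpaper]{IEEEtran}
\usepackage{cite,amsfonts,amssymb,amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Amplitude Damping Codes with Asymptotically Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $t$, the least redundancy of an $n$-qubit code correcting $t$ amplitude damping errors is $t\log_2 n+O(1)$ qubits. For $t\geq 3$, the best earlier constructions known to us have leading coefficient $\lfloor 3t/2\rfloor$. Our codes generalize the $[7,3]$ amplitude damping code by pairing the coordinates of a binary BCH code of length $2n$. They are stabilizer codes, with a Clifford recovery that does not depend on the damping probability. Examples are a $[63,28]$ code for five dampings and a $[127,79]$ code for six, where concatenation gave $[63,18]$ and $[127,60]$. The matching converse is a Hamming bound that covers degenerate, nonadditive and approximate codes. We also give nonadditive codes for two dampings that are within two qubits of optimal. Finally, we show that the longest stabilizer code with a given redundancy is asymptotically half as long as the longest classical binary linear code with the same redundancy and the same $t$.
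\end{abstract}

\section{Introduction}

A generic quantum code spends as many syndromes on $Z$ errors as on $X$ or $Y$ errors. If the noise is known to be energy relaxation, some of these syndromes are wasted, and a code adapted to the channel can store more information in the same qubits. This paper determines how much more when the block is long.

The amplitude damping channel with decay probability $\gamma$ has operator elements
\begin{equation}
E_0=\begin{bmatrix}1&0\\0&\sqrt{1-\gamma}\end{bmatrix},\qquad
E_1=\begin{bmatrix}0&\sqrt{\gamma}\\0&0\end{bmatrix},
\end{equation}
and acts independently on each of $n$ qubits. We call a subspace a \emph{$t$-code} if some trace-preserving recovery, possibly depending on $\gamma$, achieves $F_e=1-O(\gamma^{t+1})$ as $\gamma\to0$. Here $t\geq1$, and $F_e$ is the entanglement fidelity for the maximally mixed code state. Let $K_t(n)$ be the largest dimension of a $t$-code. The \emph{redundancy} of a code of dimension $K$ is $n-\log_2K$. We write $((n,K))$ for a general code and $[n,k]$ for a stabilizer code with $K=2^k$.

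The first code adapted to this channel was the $[4,1]$ code of Leung \emph{et al.}~\cite{Leung}. Gottesman observed that a CSS code is a $t$-code if it corrects $t$ bit flips and detects $t$ phase flips \cite[Sec.~8.7]{Got}. Fletcher, Shor and Win \cite{FSW} gave $1$-codes with parameters $[2(M+1),M]$ and studied a $[7,3]$ code of Gottesman's type. They left open the extension of the latter to $t$ errors. Lang and Shor \cite{LS} and Shor, Smith, Smolin and Zeng \cite{SSSZ} then found nonadditive $1$-codes, the latter of dimension about $2^{n-1}/(n+1)$. For $t>1$, good short codes were obtained by concatenation \cite{DGJZ,JGZ} and by search \cite{JGZcws}.

None of these methods reaches redundancy $t\log_2n$ for $t>1$. The concatenated codes use at least one check per inner block. CSS codes need $\lfloor 3t/2\rfloor\log_2n-O(1)$ checks, as we confirm in Sec.~\ref{sec:stab}. Generic codes of distance $2t+1$ from extended quaternary BCH codes \cite{CRSS} have the same leading coefficient. Quaternary codes with coefficient $2$ exist at distance five \cite[Sec.~II]{YD}, but we know of no improvement on $\lfloor 3t/2\rfloor$ for $t\geq3$.

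Less is known about converses. Ouyang and Lai \cite{OL} give linear programming bounds. Dutta, Jain and Mandayam \cite{DJM} state the left inequality of (\ref{eq:main}) below for codes meeting their conditions for probabilistic recovery, which require dampings of different orders to have orthogonal images. Kreindel and Zabokritskiy \cite{KZ} bound degenerate bosonic codes of fixed excitation number. The ordinary quantum Hamming bound was recently extended to degenerate codes \cite{ZC}, but $t$-codes need not obey it.

Let $V(n,t)=\sum_{j=0}^t\binom nj$ and $m=\lceil\log_2(2n+1)\rceil$. Our main result is
\begin{equation}\label{eq:main}
\log_2V(n,t)\ \leq\ n-\log_2K_t(n)\ \leq\ tm .
\end{equation}
The left inequality holds for all $n$ and $t$, with no assumption on the structure of the code. The right inequality is achieved by a stabilizer code whenever $n\geq4t^2m^2$, and also whenever $n=2^{m-1}-1$ and $t<2^{\lceil m/2\rceil-1}$. For fixed $t$, both sides are $t\log_2n+O(1)$.

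\section{Qualitative analysis of the $[7,3]$ code}\label{sec:73}

The $[7,3]$ code has the stabilizer generators
\begin{equation}\label{eq:73}
\begin{array}{*{7}{c@{\,}}}
I&I&I&Z&Z&Z&Z\\
I&Z&Z&I&I&Z&Z\\
Z&I&Z&I&Z&I&Z\\
X&X&X&X&X&X&X
\end{array}.
\end{equation}
It is usually described as a Hamming code of length $7$ with one phase check added. Generalizing that description leads to CSS codes, with one classical code for bit flips and a second for phase flips.

A different description appears if we read the four syndrome bits as a binary number. The error $X_i$ has syndrome $2i$, and $Y_i$ has syndrome $2i+1$. These fourteen errors thus receive the syndromes $2,3,\ldots,15$, which are all but one of the parity-check columns of the Hamming code of length $15$. The error $Z_i$ is proportional to $X_iY_i$. For the longer classical code it is a double error, so it is detected but not located.

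This matches the channel. The errors $X$ and $Y$ occur with amplitude of order $\sqrt\gamma$, and $Z$ occurs with the amplitude of a double error, of order $\gamma$. A single classical code of length $2n$ should therefore suffice for any $t$. The difficulty is that its checks must commute when they are read as Pauli operators.

\section{Damping errors as binary errors on $2n$ coordinates}\label{sec:binary}

\subsection{Stabilizers from paired columns}

Arrange $2n$ coordinates in pairs $(u_i,v_i)$, one pair per qubit, and let $\pi$ exchange the members of each pair. For a binary vector $e$ on these coordinates, let $\sigma(e)$ act on qubit $i$ as $I$, $X$, $Y$ or $Z$ according as $(e(u_i),e(v_i))$ is $00$, $10$, $01$ or $11$. Then $\sigma(e)\sigma(f)$ equals $\sigma(e+f)$ up to a phase, and $\sigma(e)$ commutes with $\sigma(f)$ exactly when $e\cdot\pi f=0$. The Hamming weight $|e|$ counts $X$ and $Y$ once and $Z$ twice. It is the effective weight of Jackson, Grassl and Zeng \cite{JGZ}.

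Let $H$ be an $r\times2n$ binary matrix with columns $h(u)$, and assign the generator $\sigma(\pi f)$ to each row $f$. The generators commute when $f\cdot\pi g=0$ for all rows $f,g$. With $x\wedge y=xy^T+yx^T$, this condition reads
\begin{equation}\label{eq:commute}
\sum_{i=1}^n h(u_i)\wedge h(v_i)=0 .
\end{equation}
If it holds, a basis of the row space defines a stabilizer code with at least $n-r$ logical qubits, in which $\sigma(e)$ has syndrome $He$. If $H$ also checks a classical code of distance at least $2t+1$, then the code projector $P$ satisfies
\begin{equation}\label{eq:pure}
P\sigma(e)P=0\qquad\text{for }0<|e|\leq2t .
\end{equation}

Lai and Lu \cite{LaiLu} assigned syndromes from a classical code of length $2n$ in this way, with $X$ and $Z$ as the basic errors and with arbitrary qubit errors as the target. Majorana fermion codes \cite{BLT} also use two coordinates per mode, under a different commutation rule. What we add is that (\ref{eq:commute}) can be met by BCH codes with no extra checks, and that the result is asymptotically optimal for damping.

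\subsection{Recovery and minimum fidelity}

It is known that (\ref{eq:pure}) makes a subspace $Q$ a $t$-code \cite{Got,JGZ}. We include a derivation, since it gives an explicit worst-case bound.

By (\ref{eq:pure}), the spaces $\sigma(e)Q$ with $|e|\leq t$ are mutually orthogonal. The recovery measures which of them contains the state and applies the corresponding $\sigma(e)$. On their orthogonal complement it returns the state to $Q$ in any manner. Let $\ket\psi$ be any code state, possibly entangled with a reference system. We claim that the recovered state $\rho$ satisfies
\begin{equation}\label{eq:fid}
1-\bra\psi\rho\ket\psi\leq4\left(\frac{6n\gamma}{t+1}\right)^{t+1}
\quad\text{if }8n\gamma\leq t+1 .
\end{equation}

To prove this, put $\beta=(1-\sqrt{1-\gamma})/2\leq\gamma/2$ and
\begin{equation}
U(z)=\big((1-\beta)I+z^2\beta Z\big)\otimes\ket0+zE_1\otimes\ket1 .
\end{equation}
Then $U(1)$ is an isometric extension of the channel. Expand $U(z)^{\otimes n}=\sum_jz^jT_j$. Since $E_1=\sqrt\gamma(X+iY)/2$, each $T_j$ is a sum of terms $\sigma(e)\otimes\ket{w_e}$ with $|e|=j$. Moreover,
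\begin{equation}
\|U(z)\|^2\leq(1+\gamma|z|^2/2)^2+\gamma|z|^2\leq\exp(2\gamma|z|^2).
\end{equation}
Cauchy's estimate on the circle $|z|=\mu$ gives $\|T_j\|\leq\mu^{-j}\exp(n\gamma\mu^2)$. Take $\mu^2=(t+1)/(2n\gamma)\geq4$. Summing a geometric series, we find for $T=\sum_{j>t}T_j$ that
\begin{equation}\label{eq:tail}
\|T\|^2\leq4\mu^{-2(t+1)}\exp(t+1).
\end{equation}

An isometric extension $R$ of the recovery maps $\sigma(e)\ket\psi$ to $\ket\psi\ket e$ for $|e|\leq t$. The final state of system and environments therefore has the form $\ket\psi\ket\eta+RT\ket\psi$. Its component orthogonal to $\ket\psi$ has squared norm at most $\|T\|^2$. Since $2\exp(1)<6$, (\ref{eq:tail}) gives (\ref{eq:fid}).

\section{Generalization of the $[7,3]$ code to $t$ dampings}\label{sec:codes}

Let $q=2^m$, and write the elements of $\F_q$ as $m$-bit vectors. We use the BCH columns
\begin{equation}\label{eq:bch}
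h(u)=(u,u^3,\ldots,u^{2t-1})\in\F_2^{tm},\qquad u\in\F_q .
\end{equation}
By the BCH bound \cite{MS}, no nonempty set of at most $2t$ columns with distinct nonzero $u$ sums to zero. A linear functional on $\F_2^{tm}$, evaluated at $h(u)$, has the form
\begin{equation}\label{eq:rows}
f(u)=\Tr\Big(\sum_{j=1}^ta_ju^{2j-1}\Big),\qquad a_j\in\F_q ,
\end{equation}
where $\Tr$ is the trace from $\F_q$ to $\F_2$.

Discard $0$ and $1$, and pair each remaining $u$ with $u+1$. This gives $n=2^{m-1}-1$ qubits. We claim that the generators commute if $t<2^{\lceil m/2\rceil-1}$. Let $f$ and $g$ be of the form (\ref{eq:rows}). Because $f(0)=g(0)=0$,
\begin{equation}\label{eq:sum}
f\cdot\pi g=\sum_{u\neq0,1}f(u)g(u+1)=\sum_{u\in\F_q}f(u)g(u+1).
\end{equation}
Squaring is linear over $\F_2$. Hence the degree of $\Tr(au^d)$, as a polynomial in the bits of $u$, is at most the number of ones in the binary expansion of $d$. Here $d<2^{\lceil m/2\rceil}-1$, so that number is less than $m/2$. The summand in (\ref{eq:sum}) is then a Boolean polynomial of degree less than $m$. Each of its monomials omits a variable, so it sums to zero over $\F_2^m$.

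We have obtained a $t$-code with at least the parameters
\begin{equation}\label{eq:family}
[\,2^{m-1}-1,\ 2^{m-1}-1-tm\,],\qquad t<2^{\lceil m/2\rceil-1}.
\end{equation}
For $t=1$ and $m=4$ this is the code (\ref{eq:73}). The first case with $t=2$ is the $[15,5]$ code of Table~\ref{tab:15}. A classical BCH code of length $n$ uses $t(m-1)$ checks, so protecting quantum information costs only $t$ further generators. Fletcher, Shor and Win \cite{FSW} suggested this count without a construction.

\begin{table}[t]
\caption{Generators of a $[15,5]$ code correcting two dampings. Elements of $\F_2[x]/(x^5+x^2+1)$ are read as binary numbers, with $u_i=2i$ and $v_i=2i+1$. The two blocks come from the bits of $u$ and of $u^3$.}
\label{tab:15}
\[
\begin{array}{*{15}{c@{\,}}}
I&I&I&I&I&I&I&Z&Z&Z&Z&Z&Z&Z&Z\\
I&I&I&Z&Z&Z&Z&I&I&I&I&Z&Z&Z&Z\\
I&Z&Z&I&I&Z&Z&I&I&Z&Z&I&I&Z&Z\\
Z&I&Z&I&Z&I&Z&I&Z&I&Z&I&Z&I&Z\\
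X&X&X&X&X&X&X&X&X&X&X&X&X&X&X\\
\hline
I&X&Y&Z&I&X&X&X&Y&Z&Z&X&X&I&Z\\
Z&Z&I&Z&I&Z&I&Y&X&Y&X&X&Y&Y&X\\
X&X&Z&I&X&X&Z&Y&Z&I&Y&X&I&Z&X\\
X&Z&Y&Y&Z&X&I&Z&Y&I&X&Y&Z&X&I\\
X&X&Y&X&Y&Y&Y&I&I&I&Z&I&Z&Z&Z
\end{array}
\]
\end{table}

\subsection{Syndrome measurement and recovery}

The $tm$ generators can be measured with at most $tmn$ controlled Pauli gates. For an error $\sigma(e)$, the outcomes are the power sums $\sum_ue(u)u^{2j-1}$, $1\leq j\leq t$. These are the usual BCH syndromes, so a classical BCH decoder \cite{MS} finds $e$ in polynomial time when $|e|\leq t$. We apply $X_i$ for each located $u_i$ and $Y_i$ for each located $v_i$. No step depends on $\gamma$. The encoder is the standard Clifford circuit for a stabilizer code \cite{Got}.

\subsection{Codes of every sufficiently large length}

Now let $n$ be arbitrary, and put $m=\lceil\log_2(2n+1)\rceil$ and $r=tm$. We show that if $n\geq4r^2$, then $2n$ of the columns (\ref{eq:bch}) with $u\neq0$ can be paired so that (\ref{eq:commute}) holds. This completes the proof of the right inequality in (\ref{eq:main}).

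The sum in (\ref{eq:commute}) lies in the space $\Lambda$ of symmetric binary $r\times r$ matrices with zero diagonal. This space has dimension $\binom r2$ and is spanned by the matrices $x\wedge y$. Replacing two pairs $(a,b),(c,d)$ by $(a,c),(b,d)$ changes the sum by
\begin{equation}
\delta(a,b,c,d)=\big(h(a)+h(d)\big)\wedge\big(h(b)+h(c)\big).
\end{equation}
Suppose we have $\binom r2$ disjoint quadruples of nonzero field elements whose matrices $\delta$ form a basis of $\Lambda$. Pair each as $(a,b),(c,d)$, and add arbitrary pairs of unused nonzero elements until there are $n$ pairs. This is possible because $2\binom r2\leq n$ and $2n\leq q-1$. Expand the resulting sum in the basis, and switch the quadruples that occur in the expansion. The sum becomes zero.

It remains to find the quadruples. The Carlitz--Uchiyama bound \cite[Ch.~9]{MS} states that a polynomial $p$ of odd degree $\ell$ over $\F_q$ satisfies
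\begin{equation}
\Big|\sum_{u\in\F_q}(-1)^{\Tr p(u)}\Big|\leq(\ell-1)\sqrt q .
\end{equation}
So for a nonzero functional, the function (\ref{eq:rows}) takes each value at least $q/2-(t-1)\sqrt q$ times. We have $q>8r^2$ and $r\geq2t$, hence $\sqrt q>4t$, and this number exceeds $q/4>2r^2$. The quadruples and the zero element together account for at most $4\binom r2+1\leq2r^2$ elements. At every stage of the selection, therefore, each nonzero functional takes both values on the unused columns.

Suppose the quadruples chosen so far do not span $\Lambda$. Take a nonzero functional $\phi$ on $\Lambda$ that vanishes on their span, and a vector $y$ for which $x\mapsto\phi(x\wedge y)$ is nonzero. Choose unused $a,d$ whose columns give this functional different values, and let $x_0=h(a)+h(d)$. Then $w\mapsto\phi(x_0\wedge w)$ is nonzero. Choose two more unused elements $b,c$ whose columns give it different values. Now $\phi(\delta(a,b,c,d))=1$, so the span has grown. After $\binom r2$ steps we have a basis. The whole construction takes time polynomial in $n$.

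\subsection{Nonadditive codes for two and three dampings}

For even $m\geq6$ and $n=2^{m-1}-1$, we can improve (\ref{eq:family}) to
\begin{equation}\label{eq:nonadd}
\begin{aligned}
&((n,2^{n-2m+1}))&&\text{for }t=2,\\
&((n,2^{n-3m+2}))&&\text{for }t=3.
\end{aligned}
\end{equation}
We use unions of stabilizer codes, as Grassl and R\"otteler did for generic errors \cite{GR}. The extended Preparata code of length $q$ has $2^{q-2m}$ words and distance $6$. The Goethals code has $2^{q-3m+1}$ words and distance $8$. With suitable coordinates, each is a union of cosets of the Reed--Muller code $\mathrm{RM}(m-3,m)$ \cite[Sec.~III]{GR}.

In either code, keep the words that vanish at coordinate $1$, and then delete coordinates $0$ and $1$. Call the result $C$. It has distance at least $2t+1$. It has half as many words as before, because $\mathrm{RM}(m-3,m)$ contains the all-one word.

Let the rows of $H$ span the Boolean polynomials of degree at most two that vanish at $0$, restricted to $u\neq0,1$. Pair $u$ with $u+1$. The summand in (\ref{eq:sum}) has degree at most $4<m$, so $H$ defines a stabilizer code $Q_0$. Extend any word of $\ker H$ by a zero at coordinate $1$ and a parity bit at coordinate $0$. The extended word is orthogonal to $\mathrm{RM}(2,m)$, so it lies in $\mathrm{RM}(m-3,m)$. Thus $C$ is a union of cosets of $\ker H$.

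Set $Q=\sum_{c\in C}\sigma(c)Q_0$. If $H$ has rank $r_0$, then $Q$ is the sum of $|C|/2^{2n-r_0}$ syndrome spaces, each of dimension $2^{n-r_0}$. Hence $\dim Q=|C|/2^n$, which gives (\ref{eq:nonadd}) since $q=2n+2$. If $c\in C$ and $0<|e|\leq2t$, then $c+e\notin C$, so the syndrome $H(c+e)$ does not occur in $Q$. This proves (\ref{eq:pure}).

\subsection{Performance comparison}

Table~\ref{tab:compare} compares these codes with the concatenated codes of \cite{JGZ}, which have the same guaranteed effective distance $2t+1$. Where the lengths agree, the gain is between ten and nineteen logical qubits.

\begin{table}[t]
\caption{Parameters of $t$-codes. The last column is the largest integer $k$ allowed by (\ref{eq:main}) at the length of the new code.}
\label{tab:compare}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$t$&Concatenated \cite{JGZ}&This paper&$k\leq$\\
\hline
2&--&$[15,5]$&8\\
2&--&$[31,19]$, $((31,2^{20}))$&22\\
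3&$[29,8]$, $[41,16]$&$[31,13]$, $((31,2^{15}))$&18\\
4&$[75,33]$&$[63,35]$&43\\
5&$[63,18]$&$[63,28]$&40\\
6&$[63,10]$&$[63,21]$&36\\
7&$[63,6]$&$[63,14]$&33\\
6&$[127,60]$&$[127,79]$&94\\
7&$[127,54]$&$[127,71]$&90\\
\hline
\end{tabular}
\end{table}

For $t=2$, the codes (\ref{eq:family}) have $2^n/K\leq4(n+1)^2$, and the codes (\ref{eq:nonadd}) have $2^n/K=2(n+1)^2$. For $n\geq31$, both numbers are less than $1+3n+9\binom n2$. By the quantum Hamming bound \cite{ZC}, no code correcting two arbitrary errors is as large. Also $V(n,2)>2^{2m-4}$, so (\ref{eq:main}) allows at most $n-2m+3$ logical qubits. The Preparata family is within two qubits of this limit.

\section{A Hamming bound for all amplitude damping codes}\label{sec:hamming}

We now prove the left inequality of (\ref{eq:main}) under a weaker hypothesis. Fix $n$ and $K$. Suppose that encoding and recovery channels for a $K$-dimensional system, both allowed to depend on $\gamma$, achieve $1-F_e=o(\gamma^t)$ along some sequence $\gamma\to0$. We show that
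\begin{equation}\label{eq:hamming}
K\,V(n,t)\leq2^n .
\end{equation}
Simply counting damping patterns does not prove this, because correction is only approximate and different patterns may have linearly dependent images. We treat these two points in turn.

\subsection{From fidelity to exact conditions}

For $A\subseteq\{1,\ldots,n\}$, let $L_A$ apply $\ket0\bra1$ to each qubit of $A$. With $D=E_0^{\otimes n}$, the operator elements of the noise are $\gamma^{|A|/2}DL_A$. For an operator $M$ defined on $\mathbb C^K$, write $\|M\|_2^2=\tr(M^\dagger M)/K$. If the encoder and the recovery have operator elements $W_k$ and $R_l$, then
\begin{equation}
F_e=\frac1{K^2}\sum_{k,l,A}\gamma^{|A|}\,|\tr(R_lDL_AW_k)|^2 .
\end{equation}
Since $\sum_k\|W_k\|_2^2=1$, this is a weighted average of the values obtained by using a single operator $W=W_k/\|W_k\|_2$ in place of the encoder. Choose a $W$ whose value is at least $F_e$.

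Let $R=\sum_lR_l\otimes\ket l$, which is an isometry, and write
\begin{equation}
RDL_AW=I\otimes\ket{\xi_A}+\Delta_A ,
\end{equation}
where $\ket{\xi_A}=K^{-1}\sum_l\tr(R_lDL_AW)\ket l$. The two terms are orthogonal in the trace inner product, so $\|\xi_A\|\leq1$. We have $\sum_A\gamma^{|A|}\|RDL_AW\|_2^2=1$ and $\sum_A\gamma^{|A|}\|\xi_A\|^2\geq F_e$. Therefore
\begin{equation}
\sum_A\gamma^{|A|}\|\Delta_A\|_2^2\leq1-F_e=o(\gamma^t).
\end{equation}
It follows that $\|\Delta_A\|_2\to0$ for $|A|\leq t$. Hence, for $|A|,|B|\leq t$,
\begin{equation}
W^\dagger L_A^\dagger D^2L_BW=\langle\xi_A|\xi_B\rangle I+o(1).
\end{equation}

Pass to a subsequence on which $W$ and the numbers $\langle\xi_A|\xi_B\rangle$ converge, and note that $D\to I$. The case $A=B=\emptyset$, together with $\|W\|_2=1$, shows that the limit of $W$ is an isometry. The projector $P$ onto its range $Q$ satisfies the exact Knill--Laflamme conditions \cite{KL}
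\begin{equation}\label{eq:KL}
PL_A^\dagger L_BP=c_{AB}P,\qquad|A|,|B|\leq t .
\end{equation}
If we begin with a fixed $t$-code, then $W$ is constant and (\ref{eq:KL}) holds for that code itself.

\subsection{Counting in the presence of degeneracy}

A linear relation among the operators $L_AP$ reduces the number of independent error spaces. Because the $L_A$ commute, the same relation also reduces the space that the damped states can occupy. We show that the second effect is at least as strong as the first. The tool is the standard monomial basis from commutative algebra. Leading monomials are also used in \cite{KZ}, to bound the rank of the error images from below.

Order the subsets of $\{1,\ldots,n\}$ by size, breaking ties by $\sum_{i\in A}2^i$, and write $\prec$ for this order. If $B\prec A$ and $i\notin A\cup B$, then $B\cup\{i\}\prec A\cup\{i\}$. Call $A$ \emph{standard} if there is no relation
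\begin{equation}\label{eq:relation}
L_AP=\sum_{B\prec A}\lambda_BL_BP .
\end{equation}
Let $\St$ be the family of all standard sets. Write $\St_j$ and $\St_{\leq t}$ for its members of size $j$ and of size at most $t$. The empty set is standard. Let $\mathcal M=\sum_AL_AQ$, where the sum is over sets of every size.

First, $\dim\mathcal M\geq K|\St_{\leq t}|$. The operators $L_AP$ with $A\in\St_{\leq t}$ are linearly independent, so the corresponding submatrix of $(c_{AB})$ is positive definite. Let $\ket{\psi_1},\ldots,\ket{\psi_K}$ be an orthonormal basis of $Q$. By (\ref{eq:KL}), the Gram matrix of the vectors $L_A\ket{\psi_j}$, $A\in\St_{\leq t}$, is this submatrix tensored with the identity. These vectors are therefore independent.

Second, $\dim\mathcal M\leq|\St|$. Suppose that $A$ satisfies (\ref{eq:relation}). The operator $L_A-\sum_{B\prec A}\lambda_BL_B$ annihilates $Q$ and commutes with every $L_{A'}$, so it annihilates $\mathcal M$. Now $\bra{0\cdots0}L_A=\bra A$, where $\ket A$ is the basis state with ones exactly on $A$. Thus every $\ket v\in\mathcal M$ satisfies
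\begin{equation}
\langle A|v\rangle=\sum_{B\prec A}\lambda_B\langle B|v\rangle .
\end{equation}
By induction along $\prec$, the vector $\ket v$ is determined by its amplitudes on the standard sets.

Third, $|\St_{\leq t}|/V(n,t)\geq|\St|/2^n$. Multiply (\ref{eq:relation}) on the left by $L_{\{i\}}$, with $i\notin A$. The terms with $i\in B$ vanish, and what remains is a relation of the same form for $A\cup\{i\}$. Hence $\St$ is closed under taking subsets. Counting inclusions between consecutive sizes, as in Sperner's argument, gives $(j+1)|\St_{j+1}|\leq(n-j)|\St_j|$. So the density $|\St_j|/\binom nj$ does not increase with $j$. Its average over $j\leq t$, with weights $\binom nj$, is then at least its average over all $j$.

Together the three inequalities give
\begin{equation}
K\leq\frac{|\St|}{|\St_{\leq t}|}\leq\frac{2^n}{V(n,t)},
\end{equation}
which is (\ref{eq:hamming}). The proof of (\ref{eq:main}) is complete.

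For $t=1$ the bound is $K\leq2^n/(n+1)$. The codes of \cite{SSSZ} have $K\geq2^{n-1}/(n+1)$ for even $n$. We do not enlarge those codes, but we now know that they are within a factor of two of optimal.

\section{Stabilizer codes and classical linear codes}\label{sec:stab}

For stabilizer codes we can say more: asymptotically, nothing is better than pairing the columns of a classical code. Let $N_t(r)$ be the largest number of vectors in $\F_2^r$ such that no nonempty set of at most $2t$ of them sums to zero. This is the greatest length of a binary linear $t$-error-correcting code with $r$ checks. Let $n_t(r)$ be the greatest length of a stabilizer $t$-code with at most $r$ generators, under any recovery. Then
\begin{equation}\label{eq:equiv}
\left\lfloor\frac{N_t(r)}2\right\rfloor-\binom r2\ \leq\ n_t(r)\ \leq\ \frac{N_t(r)}2+2tr .
\end{equation}
BCH codes give $N_t(r)\geq2^{\lfloor r/t\rfloor}-1$. For fixed $t$, the ratio $n_t(r)/N_t(r)$ therefore tends to $1/2$.

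For the lower bound, form $\lfloor N_t(r)/2\rfloor$ pairs arbitrarily from the columns of a longest classical code. The terms of (\ref{eq:commute}) span a subspace of $\Lambda$, so their sum equals the sum of at most $\binom r2$ of them. Delete those pairs. The remaining pairs satisfy (\ref{eq:commute}), and hence give a code satisfying (\ref{eq:pure}). Restoring commutation by deleting qubits is the idea behind the puncture code of Rains \cite{Rains}.

For the upper bound, let $G$ be the stabilizer of a $t$-code. Consider the subgroup generated by the elements of $G$ that act on at most $2t$ qubits. Choose $s$ independent elements of this kind that generate it, and let $J$ be the union of their supports. Then $|J|\leq2ts$. We claim that every $\sigma(e)$ supported outside $J$ with $0<|e|\leq2t$ has a nonzero syndrome.

Suppose instead that such a $\sigma(e)$ commutes with $G$. Put each qubit where it acts as $Z$ in both $A$ and $B$. Divide the qubits where it acts as $X$ or $Y$ between $A$ and $B$ as evenly as possible. Then $|A|+|B|=|e|$ and $|A|,|B|\leq t$. The operator $L_A^\dagger L_B$ acts as $(X-iY)/2$ on $A\setminus B$, as $(X+iY)/2$ on $B\setminus A$, and as $(I-Z)/2$ on $A\cap B$. Its Pauli expansion therefore contains $\sigma(e)$ with a coefficient $\lambda\neq0$.

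The set $A\cup B$ has at most $2t$ elements and avoids $J$, so it supports no element of $G$ other than the identity. Hence $\tr(P\sigma(g))=0$ for every $g\neq0$ supported there. Since $\sigma(e)$ commutes with $P$,
\begin{equation}
\tr\big(\sigma(e)PL_A^\dagger L_BP\big)=\tr\big(P\sigma(e)L_A^\dagger L_B\big)=\lambda K\neq0 .
\end{equation}
By (\ref{eq:KL}), the left side equals $c_{AB}\tr(\sigma(e)P)=0$. This contradiction proves the claim.

Extend the $s$ chosen elements to a generating set of $G$. Only the other generators, of which there are at most $r-s$, detect errors outside $J$. The syndromes of $X_i$ and $Y_i$ for $i\notin J$ thus show that
\begin{equation}\label{eq:refined}
2(n-2ts)\leq2(n-|J|)\leq N_t(r-s),
\end{equation}
which gives the upper bound in (\ref{eq:equiv}).

For $t=1$ we have $N_1(r)=2^r-1$, so $n\leq2s+\lfloor(2^{r-s}-1)/2\rfloor$. When $r\geq5$, the right side is largest at $s=0$. Together with (\ref{eq:family}), this gives $n_1(r)=2^{r-1}-1$. The longer Hamming-based relatives of the $[7,3]$ code are therefore the longest stabilizer $1$-codes of their redundancy.

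The claim also shows why the CSS form has to be abandoned for $t\geq2$. Outside $J$, the $Z$-type generators of a CSS $t$-code must detect all bit flips on at most $2t$ qubits. The $X$-type generators must detect all phase flips on at most $t$ qubits. Applying the classical Hamming bound to each type, with $n'=n-|J|\geq n-2tr$, gives
\begin{equation}
2^r\geq V(n',t)\,V(n',\lfloor t/2\rfloor).
\end{equation}
Either $r>n/(4t)$ or $n'\geq n/2$. In both cases $r\geq\lfloor3t/2\rfloor\log_2n-O(1)$ for fixed $t$, whether or not the code is degenerate.

\section{Conclusion}

Correcting $t$ dampings on $n$ qubits costs $t\log_2n+O(1)$ redundant qubits, the same leading term as correcting $t$ bit flips on $n$ classical bits. Stabilizer codes with a fixed Clifford recovery achieve this. Degeneracy, nonadditivity and $\gamma$-dependent operations can change only the bounded term.

That term remains open. For stabilizer codes, (\ref{eq:equiv}) reduces the asymptotic question to the corresponding problem for binary linear codes. For general codes, the gap in dimension is a factor of two at $t=1$, and tends to four at $t=2$ along the Preparata lengths. We have also assumed noiseless encoding and recovery. The generators have high weight, and measuring them fault tolerantly under damping noise is a separate problem.

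\begin{thebibliography}{99}
\bibitem{Leung} D.~W. Leung, M.~A. Nielsen, I.~L. Chuang, and Y.~Yamamoto, ``Approximate quantum error correction can lead to better codes,'' \emph{Phys. Rev. A}, vol.~56, pp.~2567--2573, 1997.
\bibitem{Got} D.~Gottesman, ``Stabilizer codes and quantum error correction,'' Ph.D. dissertation, Caltech, 1997, arXiv:quant-ph/9705052.
\bibitem{FSW} A.~S. Fletcher, P.~W. Shor, and M.~Z. Win, ``Channel-adapted quantum error correction for the amplitude damping channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, pp.~5705--5718, 2008.
\bibitem{LS} R.~Lang and P.~W. Shor, ``Nonadditive quantum error correcting codes adapted to the amplitude damping channel,'' arXiv:0712.2586, 2007.
\bibitem{SSSZ} P.~W. Shor, G.~Smith, J.~A. Smolin, and B.~Zeng, ``High performance single-error-correcting quantum codes for amplitude damping,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~7180--7188, 2011.
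\bibitem{DGJZ} R.~Duan, M.~Grassl, Z.~Ji, and B.~Zeng, ``Multi-error-correcting amplitude damping codes,'' in \emph{Proc. IEEE ISIT}, 2010, pp.~2672--2676.
\bibitem{JGZ} T.~Jackson, M.~Grassl, and B.~Zeng, ``Concatenated codes for amplitude damping,'' arXiv:1601.07423, 2016.
\bibitem{JGZcws} T.~Jackson, M.~Grassl, and B.~Zeng, ``Codeword stabilized quantum codes for asymmetric channels,'' arXiv:1601.05763, 2016.
\bibitem{CRSS} A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane, ``Quantum error correction via codes over GF(4),'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~1369--1387, 1998.
\bibitem{YD} S.~Yekhanin and I.~Dumer, ``Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, pp.~2357--2362, 2004.
\bibitem{OL} Y.~Ouyang and C.-Y. Lai, ``Linear programming bounds for quantum amplitude damping codes,'' arXiv:2001.03976, 2020.
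\bibitem{DJM} S.~Dutta, A.~Jain, and P.~Mandayam, ``Smallest quantum codes for amplitude-damping noise,'' arXiv:2410.00155.
\bibitem{KZ} A.~Kreindel and A.~L. Zabokritskiy, ``Bosonic loss codes with bounded occupation,'' arXiv:2610.34411, 2026.
\bibitem{ZC} Y.-X. Zhang and J.-L. Chen, ``Degeneracy cannot violate the quantum Hamming bound,'' arXiv:2606.15558, 2026.
\bibitem{LaiLu} C.-Y. Lai and C.-C. Lu, ``A construction of quantum stabilizer codes based on syndrome assignment by classical parity-check matrices,'' arXiv:0712.0103, 2007.
\bibitem{BLT} S.~Bravyi, B.~M. Terhal, and B.~Leemhuis, ``Majorana fermion codes,'' \emph{New J. Phys.}, vol.~12, 083039, 2010.
\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{GR} M.~Grassl and M.~R\"otteler, ``Quantum Goethals--Preparata codes,'' in \emph{Proc. IEEE ISIT}, 2008, pp.~300--304.
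\bibitem{KL} E.~Knill and R.~Laflamme, ``Theory of quantum error-correcting codes,'' \emph{Phys. Rev. A}, vol.~55, pp.~900--911, 1997.
\bibitem{Rains} E.~M. Rains, ``Nonbinary quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp.~1827--1832, 1999.
\end{thebibliography}

\end{document}
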